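\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\run}{\mathrm{run}}
\newcommand{\inp}{\mathrm{input}}
\newcommand{\spill}{\mathrm{spill}}
\newcommand{\move}{\mathrm{move}}
\newcommand{\fil}{\mathrm{fill}}
\newcommand{\ct}[1]{\mathsf{#1}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}

\title{Complexity of Approximately Manipulating Sequential Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aziz, Bouveret, Lang and Mackenzie proved that finding a best response under sequential allocation is NP-hard. It is now known that, with $n$ agents and $m$ items, a best response can be found in time $m^{O(n)}$, and that truthful reporting secures half of its utility.

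We show that any constant improvement on the factor $1/2$ already requires time $m^{\Omega(n)}$ under the Exponential Time Hypothesis, even for binary or Borda utilities. We then turn to round robin. There the exact problem is still NP-complete, even for binary utilities, but it has a polynomial-time approximation scheme for arbitrary additive utilities and any number of agents.
\end{abstract}

\section{Introduction}

Sequential allocation hands out indivisible items one at a time. A fixed sequence says whose turn it is, and that agent receives the best remaining item in the ranking she reported \cite{BL11,KC71}. The best-known sequence is \emph{round robin}, which repeats one ordering of the agents. An agent may gain by misreporting her ranking, so one would like to know how hard it is to find a good report.

For two agents a best response can be computed in polynomial time \cite{BL14}. The main theorem of Aziz et al.\ \cite{ABLM16} is that the problem is NP-complete when the number $n$ of agents is part of the input. Xiao and Ling \cite{XL20} and Flammini and Gilbert \cite{FG20} later solved it in polynomial time for each fixed $n$, the latter in time $O(nm^{n+1})$ for $m$ items. Flammini and Gilbert also proved W[1]-hardness with respect to $n$ and with respect to the number of turns of the manipulator. Both papers show that the truthful report obtains at least half of the optimal utility. The hardness results in these papers concern exact optimization, and leave open whether a manipulator facing a few opponents can quickly get close to the optimum.

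\paragraph{Results}
For arbitrary sequences she cannot. Under the Exponential Time Hypothesis (ETH), for every $\varepsilon>0$, guaranteeing a $(1/2+\varepsilon)$ fraction of the optimum takes time $m^{\Omega(n)}$ (Theorem~\ref{th:main}). The ratio is optimal, since truthfulness achieves $1/2$. The exponent is optimal up to a factor depending on $\varepsilon$, since time $m^{O(n)}$ suffices for an exact solution. Theorem~\ref{th:w1} gives lower bounds under weaker hypotheses.

For round robin the answer is different. The exact problem remains NP-complete (Theorem~\ref{th:rrhard}), but a $(1-\varepsilon)$ fraction of the optimum can be guaranteed in time $n^{g(\varepsilon)}$ times a fixed polynomial in the input size (Theorem~\ref{th:ptas}). This holds even if the order of the agents changes from round to round. The exponent of $n$ has to depend on $\varepsilon$ unless FPT $=$ W[1].

All our hardness results hold for binary utilities. The conference version \cite{ABLM17} of \cite{ABLM16} states that this case is solvable in polynomial time. By Theorem~\ref{th:rrhard}, that statement is false unless P $=$ NP.

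\section{Preliminaries}

There are agents $1,\dots,n$, a set $O$ of $m$ items, and a sequence of $m$ turns. Agent~1 is the \emph{manipulator}. Every other agent is an \emph{opponent}, has a strict ranking of $O$, and at each of its turns takes its best item that is not yet gone. The manipulator knows these rankings, has an additive utility function $u\colon O\to\mathbb{Q}_{\ge0}$, and picks according to the ranking she reports. We write $\OPT$ for the largest utility she can obtain. A report is \emph{$\rho$-approximate} if it gives her at least $\rho\cdot\OPT$.

Utilities are \emph{binary} if they lie in $\{0,1\}$, and then the items of utility 1 are \emph{liked}. They are \emph{Borda} if they are $1,\dots,m$ in some order. We write $x^+=\max(x,0)$ and $[N]=\{1,\dots,N\}$. By \cite{IPZ01}, ETH implies that for some $\lambda>0$, 3SAT with $\mu$ clauses cannot be decided in time $O(2^{\lambda\mu})$.

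We use the following standard observation throughout (see, e.g., \cite{FG20}).

\begin{lemma}\label{lem:mono}
Compare the pick of an opponent when the set of gone items is $G$ with its pick when that set is $G'\supseteq G$. The first pick is at least as good for it as the second, and the two sets of gone items are still nested afterwards.
\end{lemma}
\begin{proof}
The first pick either lies in $G'$ or is also the best item outside $G'$.
\end{proof}

\section{Approximating a Best Response: Case of Arbitrary Sequences}

We begin with a variant of an example in \cite{ABLM16}. It shows that, with binary utilities, it can be a mistake to secure the liked item that would disappear first.

\begin{example}
The sequence is $1231$, agent 1 likes $a,b,c$, and the rankings are
\[
2:\ a,b,c,d \qquad\qquad 3:\ c,d,a,b.
\]
If agent 1 takes $a$, she pushes agent 2 onto $b$ and ends with $\{a,d\}$. If she takes $c$, she pushes agent 3 onto $d$ and ends with $\{b,c\}$, which is worth twice as much.
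\end{example}

\begin{theorem}\label{th:main}
Assume ETH. For every $\varepsilon\in(0,1/2)$ there are $c>0$ and $n_0$ such that, for every fixed $n\ge n_0$, no algorithm computes a $(1/2+\varepsilon)$-approximate report for instances with $n$ agents in time $O(m^{cn})$. This holds for binary utilities and for Borda utilities, even if the turns of the manipulator form two blocks of consecutive turns.
\end{theorem}

\paragraph{High-level Idea}
Each early pick of the manipulator displaces an opponent, who may displace another, and so on. We view these displacements as units moving between counters, with one opponent per counter. Every unit that misses a designated output counter costs her a liked item later.

An encoded truth assignment is stored in the heights of a few counters, and each unit she supplies comes with a statement about one height. If the stated height is too low, part of the unit is lost. If it is too high, the counter swallows the unit, and counters drain only slowly. So she avoids losses only if most of her statements are true, which is impossible for an unsatisfiable formula. This gives a small gap, which we amplify by nesting the construction inside itself.

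\subsection*{Counter Programs}

A \emph{program} has counters, all initially $0$, and a finite list of instructions of two kinds:
\begin{itemize}
\item $\inp(x)$ adds a freely chosen amount in $[0,1]$ to counter $x$;
\item $\spill(x,y,a)$, for counters $x\ne y$ and a \emph{threshold} $a\ge0$, moves the amount $(x-a)^+$ from $x$ to $y$.
\end{itemize}
A choice of all input amounts is an \emph{execution}. It is \emph{binary} if all amounts are $0$ or $1$. Its \emph{input} is the sum of the amounts, and its \emph{output} is the final value of a counter $\ct{out}$.

Such programs are a form of comparator circuit \cite{MS92}. Hardness of round robin for the corresponding complexity class was shown in \cite{GP23}. We need a simulation that uses few agents.

\begin{lemma}\label{lem:sim}
Take a program with $w$ counters, $\ell$ instructions and integer thresholds, and an integer $K\ge1$. In time $\poly(w,\ell,K)$ we can build an instance with $w+2$ agents, $O(\ell^2+K)$ items, binary utilities, and two blocks of $K$ turns for agent 1, such that:
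\begin{enumerate}[label=(\roman*)]
\item if a binary execution has input $K$ and output $y$, then $\OPT\ge K+y$;
\item if all binary executions with input at most $K$ have output at most $y$, then $\OPT\le K+y$.
\end{enumerate}
\end{lemma}
\begin{proof}
The liked items are one \emph{input item} for each input instruction, and $K$ \emph{prizes}. The sequence starts with $K$ turns of agent 1. We extend the sequence and the rankings one instruction at a time. At every stage each counter has a \emph{row}, which is an ordered list of items, initially empty. Each counter also has its own opponent, its \emph{keeper}. The remaining opponent is \emph{free}.

For $\inp(y)$, let $Z$ consist of its input item. For $\spill(x,y,a)$, let $Z$ consist of the items of the row of $x$ after the first $a$, and delete them from that row. In both cases let $I$ be the union of $Z$ and the row of $y$, and do the following.
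\begin{itemize}
\item Replace the row of $y$ by a row of $|I|$ new items.
\item Append $I$, and then the new row, to the ranking of the free opponent. Give it $|I|$ turns.
\item Declare the items of $I$ \emph{retired}. The free opponent becomes the keeper of $y$, and the old keeper becomes free.
\end{itemize}
By induction, the unretired items in the partial ranking of a keeper are exactly its row, and the partial ranking of the free opponent has none. In particular, no ranking repeats an item.

After the last instruction, let $I$ be the union of all rows except that of $\ct{out}$. The free opponent ranks $I$ and then the prizes next, and gets $|I|$ turns. Agent 1 then gets $K$ turns. Finally we add $K$ spare items, complete the rankings arbitrarily, and give any remaining turns to opponents. The rows have total length at most $\ell$ at every stage, so there are $O(\ell^2+K)$ items.

Suppose that, when the opponents start, the gone items are a set $S$ of input items and $p$ prizes, where $|S|+p\le K$. Consider the binary execution whose ones are given by $S$. We claim that after each instruction, all retired items are gone, and the gone items in the row of a counter with value $v$ are exactly its first $v$ items. Moreover, the opponents have taken nothing except retired items and items in the current rows.

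Indeed, when an instruction with target $y$ starts, the number of gone items in $I$ equals the new value $v$ of $y$. The free opponent takes the other $|I|-v$ items of $I$ and then the first $v$ items of the new row. For a spill, the shortened row of $x$ has exactly its first $\min(x,a)$ items gone. This proves the claim.

If the execution has output $y_S$, then the final set $I$ contains $|S|-y_S$ gone items, so the last free opponent takes $|S|-y_S\le K-p$ prizes. All input items are then gone, and $K-p-|S|+y_S$ prizes remain. Taking $|S|=K$ and $p=0$ gives (i).

For (ii), let the first $K$ picks of any report include the set $S$ of input items and $p$ prizes. By Lemma~\ref{lem:mono}, her other picks in that block can only shrink the set of items left for her second block. Her utility is thus at most $|S|+p+(K-p-|S|+y_S)=K+y_S$.
\end{proof}

We write $\move(x,y)$ for $\spill(x,y,0)$. We write $\fil(x,y,a)$ for the operation that moves $\min(x,(a-y)^+)$ from $x$ to $y$. Using an empty counter $\ct{tmp}$, it is
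\[
\spill(y,\ct{tmp},a);\quad \move(x,y);\quad \spill(y,x,a);\quad \move(\ct{tmp},y).
\]
The counter $\ct{trash}$ is never the source of an instruction.

\begin{example}\label{ex:clique}
Take a graph and an integer $k\ge2$, and let $K=3\binom k2$. For each edge $\{v,v'\}$, perform $\inp(\ct{in})$ three times, followed by
\[
\spill(\ct{in},x_v,2);\quad \spill(\ct{in},x_{v'},1);\quad \move(\ct{in},\ct{edges}).
\]
Next, for each vertex $v$, perform $\spill(x_v,\ct{out},1)$ and $\move(x_v,\ct{vertices})$. Finally perform $\spill(\ct{edges},\ct{trash},\binom k2)$ and $\spill(\ct{vertices},\ct{trash},k)$, and move these two counters to $\ct{out}$.

A binary execution with input $K$ has output $K$ if and only if it gives three units to each of $\binom k2$ edges and these edges cover at most $k$ vertices. Such an execution exists if and only if the graph has a $k$-clique.
\end{example}

\subsection*{Box Systems}

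A \emph{box system} has $k$ coordinates, a set $[N]$ of labels, and $R$ \emph{tests}. A test is a list of \emph{boxes} $A=(A_1,\dots,A_k)$ with $A_i\subseteq[N]$. A point $\zeta\in[N]^k$ \emph{agrees} with $A$ at coordinate $i$ if $\zeta_i\in A_i$.

The system is \emph{satisfiable} if some point agrees at all coordinates with some box of every test. It is \emph{$(\gamma,\eta)$-unsatisfiable} if, for every point, at most $\eta R$ tests contain a box that agrees with the point at more than $\gamma k$ coordinates.

Box systems are a variant of the MaxCover instances produced by distributed PCPs \cite{ARW17,KLM19}. The next proof combines known tools: the row-by-row encoding and tests of Ligero \cite{AHIV17} (see also \cite{LRSW23}), and algebraic geometry codes, which Rubinstein \cite{Rub18} used in a similar way to keep the field size constant.

\begin{lemma}\label{lem:box}
Fix $\gamma,\eta\in(0,1)$, a prime $q\ge3+12/\gamma$, and a power $k_0\ge q$ of $q$. A 3SAT formula with $\mu$ clauses can be turned, in time $N\mu^{O(1)}$, into a box system with
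\[
k=(q-3)k_0,\qquad N=q^{6\lceil\mu/k_0\rceil},
\]
and $\mu^{O(1)}$ tests and boxes. The system is satisfiable if the formula is, and $(\gamma,\eta)$-unsatisfiable otherwise. The hidden constants depend on $\eta$, $q$ and $k_0$.
\end{lemma}
\begin{proof}
Let $\mathbb F=\mathbb F_{q^2}$. The tower of Garcia and Stichtenoth \cite{GS96} contains a function field over $\mathbb F$ with genus at most $k_0$ and at least $(q-1)k_0$ rational places. Choose distinct rational places $\infty,\pp_1,\dots,\pp_{k_0},\qq_1,\dots,\qq_k$. Let $\mathcal L(d)$ be the space of functions whose only pole is at $\infty$ and has order at most $d$. Put
\[
U=\mathcal L(3k_0),\qquad V=\Bigl\{g\in\mathcal L(12k_0):\sum_j g(\pp_j)=0\Bigr\}.
\]
These finite objects do not depend on the formula. By the Riemann--Roch theorem, evaluation at $\pp_1,\dots,\pp_{k_0}$ maps $U$ onto $\mathbb F^{k_0}$. Fix $e_j\in U$ that equals $1$ at $\pp_j$ and $0$ at the other $\pp_{j'}$. A nonzero function in $\mathcal L(12k_0)$ has at most $12k_0\le\gamma k$ zeros.

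\emph{Encoding.} We may assume that each clause has three literal occurrences. Index the clauses by distinct pairs $(s,j)$ with $s\le\lceil\mu/k_0\rceil$ and $j\le k_0$. Introduce unknown functions $f_{s,1},f_{s,2},f_{s,3}\in U$. The value $f_{s,b}(\pp_j)$ is meant to be $0$ if the $b$th literal of clause $(s,j)$ is true, and $1$ otherwise. The \emph{checks} are the following functions in $\mathcal L(12k_0)$:
\begin{itemize}
\item $e_jf_{s,1}f_{s,2}f_{s,3}$, for each clause $(s,j)$;
\item $e_jf_{s,b}+e_{j'}f_{s',b'}-e_j$, for each pair $(s,j,b)$, $(s',j',b')$ of complementary occurrences.
\end{itemize}
All checks lie in $V$ exactly when each clause has an occurrence of value $0$ and the values of complementary occurrences sum to $1$. In that case the literals that have an occurrence of value $0$ can all be made true. So the formula is satisfiable if and only if some choice of the $f_{s,b}\in U$ puts all checks in $V$.

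A label for coordinate $i$ is a vector $x_i\in\mathbb F^{3\lceil\mu/k_0\rceil}$ of proposed values $f_{s,b}(\qq_i)$. It determines a vector $y_i$ of proposed values of the checks at $\qq_i$. Pad both vectors with zeros to a common length $W=O(\mu^2)$.

\emph{Tests.} Let $\mathbb E$ be the smallest extension of $\mathbb F$ with $|\mathbb E|\ge2^kW/\eta$, identified with $\mathbb F^t$ as a vector space. For $\rho\in\mathbb E$, define the $\mathbb F$-linear map $H_\rho(v)=\sum_{r=1}^W v_r\rho^{r-1}$. A nonzero $v$ is mapped to $0$ by fewer than $W$ of these maps. There is one test for each $\rho$. It has one box for each $(\phi,\psi)\in U^t\times V^t$, namely
\[
A_i=\{x_i: H_\rho(x_i)=\phi(\qq_i)\text{ and }H_\rho(y_i)=\psi(\qq_i)\}.
\]
In total there are $|\mathbb E|^{1+\dim U+\dim V}=\mu^{O(1)}$ boxes. If the formula is satisfiable, then by linearity the values of suitable $f_{s,b}$ satisfy the system.

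Now let the formula be unsatisfiable. Fix a point $(x_1,\dots,x_k)$ and a set $J$ of more than $\gamma k$ coordinates. Suppose that, on the places $\qq_i$ with $i\in J$, each component of $(x_i)_{i\in J}$ coincides with a function in $U$, and each component of $(y_i)_{i\in J}$ with a function in $V$. Take the former functions as the $f_{s,b}$. Each check then coincides with a member of $V$ at more than $12k_0$ places, and hence equals it. This contradicts unsatisfiability.

So some component, say of $(x_i)_{i\in J}$, is not such a restriction; the case of $(y_i)_{i\in J}$ is the same with $V$ in place of $U$. Then there are $c_i\in\mathbb F$ with $\sum_{i\in J}c_if(\qq_i)=0$ for all $f\in U$, while $v=\sum_{i\in J}c_ix_i\ne0$. If a box of test $\rho$ agrees with the point throughout $J$, then $H_\rho(v)=\sum_{i\in J}c_i\phi(\qq_i)=0$. This holds for fewer than $W$ tests. Summing over $J$ gives at most $2^kW\le\eta|\mathbb E|$ tests.
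\end{proof}

\subsection*{A Program for a Box System}

The following lemma is the heart of the reduction.

\begin{lemma}\label{lem:base}
Let $D\ge4$ be an integer, $\delta=1/D$ and $\gamma\in(0,1)$. Take a box system with $k$ coordinates, $N$ labels, $R$ tests and $b$ boxes in total. We can efficiently build a program with $k+7$ counters and $N^2\poly(k,R,b,D)$ instructions, whose thresholds are multiples of $\delta$. We also obtain positive integers $K_1\le N\poly(k,R,D)$ and $Y\ge(1-\gamma\delta-4\delta^2)K_1$ such that:
\begin{enumerate}[label=(\roman*)]
\item if the system is satisfiable, some binary execution has input $K_1$ and output at least $Y$;
\item if it is $(\gamma,\delta^2)$-unsatisfiable, every execution has output at most $1-\delta$ times its input.
\end{enumerate}
\end{lemma}
\begin{proof}
Set
\[
\theta=\lfloor\gamma k\rfloor,\quad M=4kRD^2,\quad P=NMD^2,\quad K_1=kP,\quad Y=K_1-\delta\theta P-4\delta^2K_1.
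\]
The counters are $z_1,\dots,z_k$, $\ct{in}$, $\ct{box}$, $\ct{pass}$, $\ct{sum}$, $\ct{out}$, $\ct{tmp}$ and $\ct{trash}$. Height $aM$ of $z_i$ represents label $a$ at coordinate $i$. The program makes $P$ \emph{passes}, which use the $R$ tests cyclically. A pass is as follows.
\begin{enumerate}
\item For each box $A$ of the current test:
\begin{enumerate}
\item for each $i\in[k]$ and $a\in A_i$, perform the \emph{slot} $(i,a)$:
\begin{align*}
&\inp(\ct{in});\quad \fil(\ct{in},z_i,aM);\quad \spill(\ct{in},\ct{box},\delta);\\
&\fil(\ct{in},z_i,aM+\delta);\quad \move(\ct{in},\ct{trash});
\end{align*}
\item then perform $\spill(\ct{box},\ct{pass},\delta\theta)$ and $\move(\ct{box},\ct{trash})$.
\end{enumerate}
\item Perform $\spill(\ct{pass},\ct{trash},k)$ and $\move(\ct{pass},\ct{sum})$.
\item For each $i$, \emph{drain} $z_i$ by $\fil(z_i,\ct{in},\delta)$ and $\move(\ct{in},\ct{sum})$.
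\end{enumerate}
After the last pass, the program performs $\spill(\ct{sum},\ct{out},3\delta^2K_1)$. We regard each fill as a single step.

\begin{claim}
If the system is satisfiable, some binary execution has input $K_1$ and output at least $Y$.
\end{claim}
\begin{proof}
Let $\zeta$ satisfy the system. In each pass, choose a box that agrees with $\zeta$ everywhere, and input $1$ in its $k$ slots $(i,\zeta_i)$. Input $0$ in all other slots, which then do nothing.

We check that $z_i\le\zeta_iM$ at the start of each pass. If so, this still holds after the first fill of the chosen slot $(i,\zeta_i)$. The second fill then has room for all of $\ct{in}\le\delta$, so the slot trashes nothing. The drain restores the bound.

Step 1(b) trashes at most $\delta\theta$ per pass, and step 2 trashes nothing. At the end the $z_i$ hold at most $kNM=\delta^2K_1$ in total. The output is therefore at least $K_1-\delta\theta P-\delta^2K_1-3\delta^2K_1=Y$.
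\end{proof}

Now let the system be $(\gamma,\delta^2)$-unsatisfiable, and fix any execution. Cut the passes into \emph{epochs} of $R$ consecutive passes. The \emph{point} $\zeta$ of an epoch is defined by letting $\zeta_i$ be a label $a$ that minimizes $|z_i-aM|$ at the start of the epoch. An epoch is \emph{calm} if every $z_i$ stays within $M/4$ of its value at the start. A pass is \emph{good} if its epoch is calm and every box of its test agrees with the point of the epoch at no more than $\theta$ coordinates.

\begin{claim}\label{cl:good}
At most $2\delta^2P$ passes are not good.
\end{claim}
\begin{proof}
Counter $z_i$ decreases by at most $\delta P$ in total and never exceeds $NM+\delta$. Its total variation is thus at most $2\delta P+NM+\delta\le P$. So at most $4kP/M$ epochs are not calm, and they contain at most $4kRP/M=\delta^2P$ passes. In each calm epoch, at most $\delta^2R$ passes are not good, by the assumption on the system.
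\end{proof}

For a slot, let $v$ be its input amount, $\sigma$ the amount it stores in $z_i$, and $y$ the amount it adds to $\ct{box}$. Then $0\le y\le v-\sigma\le1$.

\begin{claim}\label{cl:pass}
In a good pass, step 2 adds at most $(1-\delta)\sum(v-\sigma)$ to $\ct{sum}$, where the sum is over the slots of the pass.
\end{claim}
\begin{proof}
Consider a slot $(i,a)$ with $a\ne\zeta_i$. At the start of the epoch $|z_i-aM|\ge M/2$, so at the start of the slot $|z_i-aM|\ge M/4\ge1$. If $z_i\le aM-1$, the first fill stores everything, so $\sigma=v$ and $y=0$. If $z_i\ge aM+1$, nothing is stored, and $y=(v-\delta)^+\le(1-\delta)v$. In both cases $y\le(1-\delta)(v-\sigma)$.

A slot with $a=\zeta_i$ satisfies $y\le(1-\delta)(v-\sigma)+\delta$, and each box has at most $\theta$ such slots. Step 1(b) removes this excess of at most $\delta\theta$.
\end{proof}

Let $v^*$ be the input of the execution, $\sigma^*$ the total amount stored, and $d$ the total amount drained. Then $d\le\sigma^*$ and $d\le\delta K_1$. In any pass, step 2 adds at most $k$ to $\ct{sum}$. By Claims \ref{cl:good} and \ref{cl:pass}, before the last instruction we have
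\[
\ct{sum}\le(1-\delta)(v^*-\sigma^*)+2\delta^2K_1+d
\le(1-\delta)v^*+2\delta^2K_1+\delta d
\le(1-\delta)v^*+3\delta^2K_1.
\]
Hence the output is at most $(1-\delta)v^*$.
\end{proof}

\subsection*{Amplifying the Gap}

\begin{lemma}\label{lem:nest}
Let $\Pi$ be the program of Lemma~\ref{lem:base}, with $\ell$ instructions. For every $L\ge1$ we can build a program $\Pi_L$ with integer thresholds, $L(k+7)+1$ counters and $O_{k,D,L}(\ell^L)$ instructions, such that:
\begin{enumerate}[label=(\roman*)]
\item if the system is satisfiable, some binary execution has input $DK_1^L$ and output at least $DY^L$;
\item if it is $(\gamma,\delta^2)$-unsatisfiable, every execution has output at most $(1-\delta)^L$ times its input.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Pi_0$ consist of $D$ input instructions to its output counter. To obtain $\Pi_{j+1}$, multiply all thresholds of $\Pi$ by $\Lambda=DY^j$, which makes them integers. Then replace each $\inp(\ct{in})$ by a copy of $\Pi_j$, followed by
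\[
\spill(\ct{out}_j,\ct{trash},\Lambda);\quad\move(\ct{out}_j,\ct{in}),
\]
and by moves that empty the other counters of $\Pi_j$ into $\ct{trash}$. Here $\ct{out}_j$ is the output counter of $\Pi_j$. All copies of $\Pi_j$ share one set of counters, disjoint from those of $\Pi$.

An execution of $\Pi_{j+1}$ acts as an execution of $\Pi$ scaled by $\Lambda$, in which a copy of $\Pi_j$ with output $y$ supplies the amount $\min(1,y/\Lambda)$. Both statements now follow by induction. For (i), use the binary execution of $\Pi_j$ in the $K_1$ copies that should supply $1$, and input nothing elsewhere. For (ii), the output of $\Pi_{j+1}$ is at most $1-\delta$ times the total output of the copies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $s=\lceil\ln(2/\varepsilon)\rceil$, $D=\lceil10s/\varepsilon\rceil$, $L=Ds$, $\gamma=\delta=1/D$ and $\eta=\delta^2$. Then
\[
(Y/K_1)^L\ge(1-5\delta^2)^L\ge1-\varepsilon/2,\qquad (1-\delta)^L\le e^{-s}\le\varepsilon/2.
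\]
Fix $q$ as in Lemma~\ref{lem:box}; we choose $k_0$ below. Given a formula with $\mu$ clauses, apply Lemmas \ref{lem:box}, \ref{lem:base} and \ref{lem:nest}, and then Lemma~\ref{lem:sim} with $K=DK_1^L$. We obtain an instance with binary utilities in which
\[
\OPT\ge(2-\varepsilon/2)K\ \text{ if the formula is satisfiable},\qquad
\OPT\le(1+\varepsilon/2)K\ \text{ otherwise}.
\]
Since $(1/2+\varepsilon)(2-\varepsilon/2)>1+\varepsilon$, the utility of a $(1/2+\varepsilon)$-approximate report decides satisfiability.

For Borda utilities, let this instance have $m'$ items and add $W=\lceil4m'/\varepsilon\rceil$ filler items. Agent 1 ranks them below the liked items and above the others. One new opponent ranks them first and takes them in $W$ turns at the very start. A bundle with $x$ liked items now has utility between $Wx$ and $Wx+2Km'\le W(x+\varepsilon K/2)$. The two bounds become $(2-\varepsilon/2)KW$ and $(1+\varepsilon)KW$, which still suffices.

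It remains to count. Below, $C_1,C_2,C_3$ depend only on $\varepsilon$. There are at most $L(k+7)+4\le C_1k_0$ agents, and
\[
m\le N^{4L}\mu^{O(1)}\le2^{C_2\mu/k_0}\mu^{O(1)}.
\]
Given a large fixed $n$, let $k_0$ be the largest power of $q$ with $C_1k_0\le n$. Pad the instance to $n$ agents by adding opponents and spare items, with the new opponents picking at the very end. As $k_0>n/(C_1q)$, we get $m\le2^{C_3\mu/n}\mu^{O(1)}$. An algorithm with running time $O(m^{cn})$ would thus decide 3SAT in time $2^{C_3(c+O(1/n))\mu}\mu^{O(1)}$, construction included. For small $c$ and large $n$ this contradicts ETH.
\end{proof}

The same construction gives results under weaker assumptions. The Parameterized Inapproximability Hypothesis (PIH) \cite{LRSZ20} concerns binary constraint satisfaction problems (CSPs) with $k$ constraints. We use it in its standard amplified form: for every $\gamma>0$, no algorithm that is fixed-parameter tractable in $k$ distinguishes satisfiable instances from those in which every assignment satisfies at most $\gamma k$ constraints.

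\begin{theorem}\label{th:w1}
The following hold for binary utilities and every computable function $f$.
\begin{enumerate}[label=(\roman*)]
\item Unless FPT $=$ W[1], no algorithm computes, for every given $\varepsilon>0$, a $(1-\varepsilon)$-approximate report in time $f(n,\varepsilon)\,m^{O(1)}$.
\item Under PIH, for no fixed $\varepsilon>0$ can a $(1/2+\varepsilon)$-approximate report be computed in time $f(n)\,m^{O(1)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
We turn a binary CSP with $k\ge2$ constraints and domain $\Sigma$ into a box system. Coordinates are constraints, and labels are pairs of values. Write values as bit strings of length $W=\lceil\log_2|\Sigma|\rceil$. Let $\mathbb E$ be the smallest field of characteristic 2 with $|\mathbb E|\ge2k^2W/\eta$, and define $H_\rho$ as in Lemma~\ref{lem:box}.

Test $\rho\in\mathbb E$ has one box for each map $\psi$ from the at most $2k$ variables to $\mathbb E$. Its set $A_i$ consists of the pairs allowed by constraint $i$ whose hashes under $H_\rho$ are those prescribed by $\psi$. There are at most $|\mathbb E|^{2k+1}=O_{k,\eta}(|\Sigma|)$ boxes.

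A satisfiable CSP gives a satisfiable system. Conversely, for all but an $\eta$ fraction of the $\rho$, the map $H_\rho$ is injective on the at most $2k$ values occurring in a given point. For such $\rho$, the constraints at which the point agrees with a box are satisfied by a single assignment. So if no assignment satisfies more than $\gamma k$ constraints, the system is $(\gamma,\eta)$-unsatisfiable.

For (ii), use this system with the parameters of Theorem~\ref{th:main}. For (i), recall that satisfiability of binary CSPs is W[1]-hard in $k$, as it generalizes \textsc{Clique}. Take $\gamma=1-1/k$, $D=8k$, $\eta=\delta^2$ and $L=1$. Then $Y\ge(1-\delta+4\delta^2)K_1$, so the two cases give $\OPT\ge(2-\delta+4\delta^2)K$ and $\OPT\le(2-\delta)K$. A $(1-\delta^2)$-approximate report separates them.
\end{proof}

\section{Approximating a Best Response: Case of Round Robin}

We first show that round robin does not make the exact problem easy.

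\begin{theorem}\label{th:rrhard}
For round robin and binary utilities, deciding whether $\OPT$ is at least a given target is NP-complete. Unless FPT $=$ W[1], there is no computable $f$ such that $(1-\varepsilon)$-approximate reports for these instances can be computed in time $f(\varepsilon)(nm)^{O(1)}$.
\end{theorem}
\begin{proof}
A report is a certificate, so the problem is in NP. For hardness, apply Lemma~\ref{lem:sim} to Example~\ref{ex:clique}, but let agent 1 like only the input items and the first prize. Replace the opponents by one new opponent for each turn between her two blocks. This opponent ranks $K-1$ new private items first, and then follows the ranking of the opponent who had that turn. Each round consists of agent 1 followed by the new opponents in the order of their turns. Add enough spare items for round $K+1$ to take place.

By Lemma~\ref{lem:mono}, all input items are gone after round $K$, whatever she does. To obtain utility $K+1$ she must therefore take input items in each of the first $K$ rounds. Round $K$ then replays the old turns, and the first prize survives it if and only if the corresponding execution has output $K$. So $\OPT\ge K+1$ if and only if the graph has a $k$-clique. Since $K=3\binom k2$, taking $\varepsilon=1/(K+2)$ gives the second statement.
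\end{proof}

A sequence is \emph{recursively balanced} if it consists of \emph{rounds} in which every agent picks once, the last round possibly being cut short. Round robin is a special case. We obtain an approximation scheme for all such sequences from two lemmas.

A list $S=(s_1,\dots,s_T)$ of distinct items of $O$ is \emph{achievable} if, when agent 1 puts it at the top of her report, she gets $s_j$ at her $j$th turn for each $j$. For convenience we continue the sequence with infinitely many rounds, and put infinitely many dummy items at the bottom of all rankings. This does not change which lists are achievable: as long as she takes items of $O$, so does everyone else, until $O$ runs out at the end of the original sequence.

For a finite set $X$, let $\run(X)$ be the process in which $X$ is removed at the start and the turns of agent 1 are skipped. Let $G_r(X)$ be the set of items gone after round $r$, including $X$. An opponent \emph{reaches} item $o$ when it first picks $o$ or a worse item. Let $a_i^X(o)$ be the round in which opponent $i$ reaches $o$ in $\run(X)$, and let $\tau^X(o)=\min_ia_i^X(o)$. For $o\notin X$, this is the round in which $o$ is taken.

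Part (iv) of the next lemma is in the spirit of the achievability test of Bouveret and Lang \cite{BL11}.

\begin{lemma}\label{lem:runs}
Let $X\subseteq X'$ be finite sets.
\begin{enumerate}[label=(\roman*)]
\item $G_r(X)\subseteq G_r(X')$, and the difference has $|X'\setminus X|$ items.
\item $a_i^X(o)-|X'\setminus X|\le a_i^{X'}(o)\le a_i^X(o)$.
\item As long as agent 1 picks only from $X$, no opponent takes an item $o$ before the turn at which $o$ is first reached in $\run(X)$.
\item A list $S$ is achievable if and only if, for each $j$, no opponent reaches $s_j$ in $\run(S)$ before the $j$th turn of agent 1. In that case $\tau^S(s_j)\ge j$, and every sublist of $S$ is achievable.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:mono}, the gone sets are nested after every turn, and each pick in $\run(X)$ is at least as good as the corresponding pick in $\run(X')$. This gives (i) and the second inequality of (ii).

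For the first inequality, let $r=a_i^{X'}(o)$. The picks of $i$ in rounds $r,\dots,a_i^X(o)-1$ of $\run(X)$ are better than $o$. Just before its turn in round $r$, they are gone in $\run(X')$ but not in $\run(X)$. So there are at most $|X'\setminus X|$ of them.

For (iii), Lemma~\ref{lem:mono} shows that the actual gone set stays inside that of $\run(X)$. Each actual pick of an opponent is thus at least as good as its pick in $\run(X)$.

The ``if'' direction of (iv) follows from (iii). Conversely, if $S$ is achievable, the opponents take no item of $S$, so they pick as in $\run(S)$ until she has all of $S$. Before her $j$th turn $s_j$ is available, so each of their picks is better than $s_j$ for the opponent making it. Finally, passing to a sublist moves her picks no later, and the turns at which items are reached no earlier.
\end{proof}

\begin{lemma}\label{lem:add}
Let $O'\subseteq O$ have largest utility $u_{\max}$, and let $T\le m$ and $h\ge6$ be positive integers. Suppose that some list $S^*$ of $T$ items of $O'$ is achievable. Then, without knowing $S^*$, we can find an achievable list of items of $O'$ with utility at least $u(S^*)-8Tu_{\max}/h$. The running time is $(nh)^{O(h^9)}$ times a fixed polynomial in the input size.
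\end{lemma}

\paragraph{High-level Idea}
Few opponents get far ahead in $\run(S^*)$ of their schedule in $\run(\emptyset)$. We guess who they are and roughly how they advance. A maximum-weight matching then proposes an item for every turn, consistently with the guess. The opponents need not follow this plan, but we show that they never get far ahead of it. For this we compare the two processes at many time shifts, an idea familiar from stability estimates for contractive evolutions \cite{CL71}.

\begin{proof}
Suppose first that $T<16h^3$. Call $o$ \emph{late} if $\tau^\emptyset(o)>2T$. At most $2nT$ items are not late. By Lemma~\ref{lem:runs}(ii), if $|X|\le T$ then no late item is reached in the first $T$ rounds of $\run(X)$. These rounds therefore depend only on the items of $X$ that are not late. By Lemma~\ref{lem:runs}(iv), the late items of $S^*$ can be replaced by the most valuable late items of $O'$. So it suffices to try at most $(3nT)^T$ lists.

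From now on $T\ge16h^3$. Put $b=\lfloor T/(8h^3)\rfloor$, $B=2b$ and $H=\lceil T/h\rceil$. Then
\begin{equation}\label{eq:par}
\frac{T}{8h^3}\le B,\qquad B+1<\frac{T}{2h^3},\qquad B\le H\le\frac{2T}h\le\frac T3.
\end{equation}

\emph{Guessing.} Call opponent $i$ \emph{fast} if some item $o$ has $r:=a_i^{S^*}(o)\le2T$ and $a_i^\emptyset(o)>r+B$. In that case its picks in rounds $r+1,\dots,r+B$ of $\run(\emptyset)$ all lie in $G_r(S^*)$. Its pick in round $r+y$ thus lies in $G_z(S^*)\setminus G_z(\emptyset)$ for $z=r,\dots,r+y-1$. So $i$ accounts for at least $B^2/2$ pairs $(o',z)$ with $z\le3T$ and $o'\in G_z(S^*)\setminus G_z(\emptyset)$. Different opponents account for different pairs, and by Lemma~\ref{lem:runs}(i) there are $3T^2$ pairs in all. Hence at most $6T^2/B^2\le384h^6$ opponents are fast.

We guess the fast opponents. For each fast $i$ and each positive multiple $x\le3T$ of $b$, we also guess the position $\rho_i(x)$, in the ranking of $i$, of its pick in round $x$ of $\run(S^*)$, rounded down to a multiple of $b$. These positions are at most $4nT$, so there are $(nh)^{O(h^9)}$ guesses. We try them all, and keep the best resulting list that a simulation shows to be achievable. It remains to analyse the correct guess.

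If $i$ is not fast, let $\hat a_i=a_i^\emptyset$. If $i$ is fast, let $\hat a_i(o)$ be the minimum of $a_i^\emptyset(o)$ and all those $x$ for which $\rho_i(x)$ is at least the position of $o$. Each $\hat a_i$ is nondecreasing down the ranking of $i$, and
\begin{equation}\label{eq:hat}
a_i^{S^*}(o)\le\hat a_i(o)\le a_i^\emptyset(o),\qquad
\hat a_i(o)\le a_i^{S^*}(o)+B\ \text{ whenever }a_i^{S^*}(o)\le2T.
\end{equation}
To see the last bound for a fast $i$, take the least multiple $x$ of $b$ with $x\ge a_i^{S^*}(o)+b$. The pick of $i$ in round $x$ is at least $b$ positions below $o$. Put $\hat\tau(o)=\min_i\hat a_i(o)$.

\emph{Matching.} Form a bipartite graph between turns and items.
\begin{itemize}
\item For $x\le2T$, join the turn of opponent $i$ in round $x$ to each $o$ with $x\le\hat\tau(o)$ and $\hat a_i(o)\le x+B$. These edges have weight $0$.
\item For $j\le T$, join the $j$th turn of agent 1 to each $o\in O'$ with $j\le\hat\tau(o)$. Such an edge has weight $u(o)$.
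\end{itemize}
The turns of $i$ are joined only to its top $4nT$ items, so the graph has polynomial size. By \eqref{eq:hat} and Lemma~\ref{lem:runs}(iv), $S^*$ and the picks of $\run(S^*)$ form a matching that covers all these turns. Compute a maximum-weight matching that covers them. It gives agent 1 a list $S=(s_1,\dots,s_T)$ with $u(S)\ge u(S^*)$.

Call the items matched to opponents \emph{planned}, and let $p(o)\le\hat\tau(o)$ be the round to which such an item is matched. Since $\hat a_i$ is monotone,
\begin{equation}\label{eq:star}
\text{if $i$ weakly prefers $o$ to its planned item of round $x$, then }\hat\tau(o)\le x+B.
\end{equation}

\emph{Comparing $\run(S)$ with the plan.} If a planned item $o$ is taken in round $r\le T$ of $\run(S)$, call $p(o)-r$ its \emph{lead}. If the lead is at least $H$, then $\tau^\emptyset(o)\ge\hat\tau(o)\ge r+H$. Thus $o\in G_z(S)\setminus G_z(\emptyset)$ for $H$ values $z\le2T$. By Lemma~\ref{lem:runs}(i), at most $2T^2/H$ items have lead at least $H$. By averaging and \eqref{eq:par}, there is $d\in\{H,\dots,2H-1\}$ such that the number of items with lead in $[d,d+B]$ is at most $2T^2(B+1)/H^2<H$.

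For $r\le T$, let $\Phi(r)$ count the planned items $o$ with $p(o)>r+d$ that are taken by the end of round $r$. Then $\Phi(0)=0$, and
\begin{align*}
\Phi(r)-\Phi(r-1)={}&\#\{\text{picks in round $r$ with lead at least }d\}\\
&-\#\{o: p(o)=r+d,\ o\text{ is taken by the end of round }r\}.
\end{align*}
Suppose the pick of $i$ in round $r$ has lead greater than $d+B$. By \eqref{eq:star}, $i$ strictly prefers its planned item of round $r+d$. That item is not in $S$, so it has already been taken, and it cancels the pick in the formula above. Hence only picks with lead in $[d,d+B]$ can increase $\Phi$, and $\Phi(r)<H$ for all $r\le T$.

Fix $r\le T$ and an opponent $i$. Since $\Phi(r)<H$ and $r+d+H\le2T$, one of the planned items of $i$ for rounds $r+d+1,\dots,r+d+H$ is still available after round $r$. Every item $o$ that $i$ has reached by then is better for $i$ than this item. So \eqref{eq:star} gives $\hat\tau(o)\le r+d+H+B<r+4H$.

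As $\hat\tau(s_j)\ge j$, it follows that $\tau^S(s_j)>j-4H$ for all $j$. By Lemma~\ref{lem:runs}(iii), the list $(s_{4H+1},\dots,s_T)$ is achievable. Its utility is at least $u(S^*)-4Hu_{\max}\ge u(S^*)-8Tu_{\max}/h$.
\end{proof}

The shifting technique \cite{HM85} turns this additive guarantee into a multiplicative one.

\begin{theorem}\label{th:ptas}
There is a function $g$ such that, for recursively balanced sequences, arbitrary additive utilities and every $\varepsilon\in(0,1)$, a $(1-\varepsilon)$-approximate report can be computed in time $n^{g(\varepsilon)}$ times a fixed polynomial in the input size.
\end{theorem}
\begin{proof}
Let $t=\lceil5/\varepsilon\rceil+1$. Ignore items of utility $0$, and put every other item $o$ in class $\lfloor\log_tu(o)\rfloor$. For some residue modulo $t$, discarding the classes with that residue removes at most $\OPT/t$ from an optimal bundle. We try all residues.

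The remaining classes form blocks of $t-1$ consecutive classes. Let $O_1,O_2,\dots$ be the nonempty item sets of these blocks, in decreasing order of utility. Utilities within a block differ by a factor less than $t^t$. For $j<j'$, each item of $O_j$ is worth more than $t^{j'-j}$ times each item of $O_{j'}$.

By Lemma~\ref{lem:runs}(iv), the part $S_j^*$ of the optimal list that lies in $O_j$ is achievable. Apply Lemma~\ref{lem:add} to $O_j$ with $h=8t^{t+1}$ and each $T$, and let $S_j$ be the best achievable list found. The choice $T=|S_j^*|$ shows that $u(S_j)\ge(1-1/t)u(S_j^*)$.

We concatenate these lists in order. Let $X$ be the achievable list built so far, let $k$ be its length, and let $S=(s_1,s_2,\dots)$ be the next list. If $k=0$, we keep all of $S$. Otherwise we drop the first $2k+1\le3k$ items of $S$ and append the rest. An appended item $s_r$ has position $r-k-1$, while $\tau^{X\cup S}(s_r)\ge r-k$ by Lemma~\ref{lem:runs}(ii) and (iv). So the longer list is achievable by Lemma~\ref{lem:runs}(iii).

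At most $3\sum_{j<j'}|S_j|$ items are dropped from $S_{j'}$. The total utility dropped is therefore at most
\[
3\sum_j u(S_j)\sum_{y\ge1}t^{-y}=\frac3{t-1}\sum_ju(S_j).
\]
The final list has utility at least $(1-1/t)^2\bigl(1-\frac3{t-1}\bigr)\OPT\ge(1-\varepsilon)\OPT$.
\end{proof}

\section{Conclusions}

How well computational hardness protects sequential allocation depends on the sequence. For arbitrary sequences, under ETH, any constant improvement on the guarantee of truthful reporting needs an exponent linear in the number of agents, as does an exact solution. For round robin the exact problem is NP-complete, but the manipulator can come arbitrarily close to the optimum in polynomial time.

Three questions remain open. We do not know whether the constant $c$ in Theorem~\ref{th:main} can be made independent of $\varepsilon$, or whether PIH can be replaced by FPT $\ne$ W[1] in Theorem~\ref{th:w1}(ii). Also, our exponent $g(\varepsilon)$ in Theorem~\ref{th:ptas} is $(1/\varepsilon)^{O(1/\varepsilon)}$, and it would be useful to know how small it can be.

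\end{document}
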